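\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\al}{\alpha}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\renewcommand{\phi}{\varphi}
\newcommand{\hyp}{\operatorname{H}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\di}{\partial_{\infty}}
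\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subset}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Ptolemy spaces without compactness: boundary at infinity of
hyperbolic spaces of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the M\"obius characterization of boundaries of rank one
symmetric spaces, due to Buyalo and Schroeder, to spaces that are not
locally compact. A Ptolemy space is the boundary at infinity of a
hyperbolic space $\K\hyp^\kappa$ of finite or infinite dimension if and
only if it contains a circle, has many circle preserving homotheties, and
satisfies a compactness condition in the vertical directions only. No
inversions are assumed. We also show that the last condition cannot be
replaced by completeness.
\end{abstract}

\section{Introduction}
\label{sect:introduction}

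A Ptolemy space is a set $X$ with a class of metrics which have the same
cross-ratios and satisfy the Ptolemy inequality. Any point $\om\in X$ can
be sent to infinity, and this gives a metric $|xy|$ on $X_\om=X\sm\om$,
unique up to a factor. A {\em circle} in $X$ is a subspace M\"obius
equivalent to $\wh\R=\R\cup\infty$. Buyalo and Schroeder \cite{BS1}
introduced space inversions, see sect.~\ref{subsect:inversions}, and
studied the following two properties.

\medskip\noindent
(E) Existence: $X$ contains a circle.

\noindent
(I) Inversion: any two points and any metric sphere between them are the
data of exactly one space inversion.
\medskip

They conjectured that a compact Ptolemy space with (E) and (I) is the
boundary at infinity of a rank one symmetric space of noncompact type. The
main theorem of \cite{BS1} confirms this when a canonical fibration of
$X_\om$ has fibers of dimension $p\le 1$, which corresponds to real and
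complex hyperbolic spaces. The whole conjecture is proved in \cite{BS2}.
Round spheres are characterized among compact Ptolemy spaces in \cite{FS}
and \cite{Sm}. Freeman and Le Donne \cite{FL} obtained the rank one
boundaries, up to snowflaking, from two-point M\"obius homogeneity,
connectedness and local compactness, see Theorem~\ref{thm:fl}.

All these results depend on local compactness. On the other hand, for
$\K=\R,\C,\bH$ the hyperbolic space $\K\hyp^\kappa$ exists for every
cardinal $\kappa$, see \cite{DSU}, and for $\kappa\ge 2$ its boundary has
the properties (E) and (I). Subsets of the real and complex boundaries are
described in \cite{RS} in terms of kernels. Our aim is to recognize these
boundaries by their symmetries, and for that we weaken both (I) and
compactness.

Let $\Ga_{\om,o}$ be the group of M\"obius automorphisms of $X$ which fix
the distinct points $\om$, $o$ and preserve every circle through them
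together with its orientation. Its elements are homotheties of $X_\om$.

\medskip\noindent
(H) Homothety: for all distinct $\om$, $o\in X$ and all $\la>0$ the group
$\Ga_{\om,o}$ contains a homothety of $X_\om$ with coefficient $\la$.
\medskip

A {\em line} in $X_\om$ is an isometric embedding $c:\R\to X_\om$. We
write $\bar c(t)=c(-t)$, and $b_c(x)=\lim_{t\to+\infty}(|xc(t)|-t)$ for
the Busemann function. The horospheres of $c$ and $\bar c$ through $x$ cut
out of the line the parameter interval $I_c(x)=[-b_c(x),b_{\bar c}(x)]$.
We define the {\em horizontal distance} in $X_\om$, as seen from $o$, by
$$\rho_o(x,y)=\sup_{c(0)=o}\dist\big(I_c(x),I_c(y)\big)\le|xy|,$$
and we put $\rho_o=0$ if there is no line through $o$.

\medskip\noindent
(V) Vertical compactness: for {\em some} distinct $\om$, $o\in X$, every
bounded sequence $x_i\in X_\om$ with $\rho_o(x_i,x_j)\to 0$ as
$i,j\to\infty$ has a convergent subsequence.
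\medskip

Every compact space has (V), and (V) implies that $X_\om$ is complete. If
$X_\om$ is an inner product space, then $\rho_o(x,y)=|xy|$, and (V) is
just completeness. We denote by $({\rm I}_0)$ the property (I) with the
uniqueness requirement removed. Our main result is the following.

\begin{thm}\label{thm:main}
For a Ptolemy space $X$ the following are equivalent.
\begin{itemize}
\item[(a)] $X$ has the properties (E), (H) and (V).
\item[(b)] $X$ has the properties (E), $({\rm I}_0)$ and (V).
\item[(c)] $X$ is M\"obius equivalent to $\di\K\hyp^\kappa$ with its
canonical M\"obius structure, where either $\K\in\{\R,\C,\bH\}$ and
$\kappa\ge 2$ is a finite or infinite cardinal, or $\K=\bO$ and
$\kappa=2$.
\end{itemize}
Such a space has the property (I).
\end{thm}

For compact $X$ this contains the main theorems of \cite{BS1} and
\cite{BS2}. It is natural to ask whether (V) can be dropped, or at least
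replaced by completeness. It cannot. In the spaces of
Theorem~\ref{thm:main}(c) any two points lie on a circle, whereas we have

\begin{thm}\label{thm:example}
(a) There is a closed subset $X$ of the unit sphere of a Hilbert space,
hence a complete Ptolemy space, which has the properties (E) and (H) and
contains two points lying on no common circle. Moreover, for any two
points and any metric sphere between them, $X$ has a M\"obius involution
which meets all requirements for a space inversion except that it may have
fixed points.

(b) There is a Ptolemy space with (E) and $({\rm I}_0)$ which contains two
points lying on no common circle.
\end{thm}

We do not claim completeness or uniqueness of inversions in (b). Thus one
question remains open: we do not know whether a complete Ptolemy space
with (E) and (I), or with (E) and $({\rm I}_0)$, must satisfy (V).

Section~\ref{sect:prelim} contains definitions, the model spaces and the
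results which we quote. In sections~\ref{sect:parallel} and
\ref{sect:shifts} we turn $X_\om$ into a group with dilations. The scheme
of parallel lines, pure homotheties and shifts is taken from \cite{BS1},
but the steps that used compactness there need different proofs. In
section~\ref{sect:compact} we show that if this group has infinite
dimension, then it has so many Euclidean subspaces that fixed point sets
of certain rotation groups are compact. We identify these sets by the
theorem of Freeman and Le Donne, and we prove that they exhaust $X$. So
the locally compact classification is used here, not reproved.
Theorem~\ref{thm:example} is proved in section~\ref{sect:free}, which does
not depend on sections~\ref{sect:parallel} -- \ref{sect:compact}.

\tableofcontents

\section{Ptolemy spaces and the model spaces}
\label{sect:prelim}

\subsection{M\"obius structures, circles and lines}

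We recall the terminology of \cite[sect.~2]{BS1}. Metrics may have one
infinitely remote point. A M\"obius structure on $X$ is a class of metrics
with the same cross-ratio triples
$(|xy||zu|:|xz||yu|:|xu||yz|)$, and $X$ is a Ptolemy space if the entries
of every such triple satisfy the triangle inequality. All metrics of the
class define the same topology. We denote by $\aut X$ the group of
bijections preserving the triples. The stabilizer of $\om$ in $\aut X$
consists exactly of the homotheties of $X_\om$, that is, of the bijections
multiplying all distances by a constant, the {\em coefficient}. For
$o\in X_\om$ the metric of $X_o$ is given by
\begin{equation}\label{eq:inversion}
|xy|'=\frac{|xy|}{|xo||yo|},\qquad |x\om|'=\frac{1}{|xo|}.
\end{equation}

The circles through $\om$ are the sets $c(\R)\cup\om$, where $c$ is a line
in $X_\om$. A Busemann function $b_c$ is 1-Lipschitz, $b_c(c(t))=-t$, and
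$b_c+b_{\bar c}\ge 0$. For $r<s<t$ the Ptolemy inequality gives
$$(t-r)|xc(s)|\le(t-s)|xc(r)|+(s-r)|xc(t)|.$$
Hence distance functions and Busemann functions are convex along every
line. Note also that
\begin{equation}\label{eq:rho}
\rho_o(x,y)=\sup_{c(0)=o}\max\{0,-b_c(x)-b_{\bar c}(y)\}.
\end{equation}

\subsection{Space inversions and homotheties}
\label{subsect:inversions}

A metric sphere between $\om$ and $o$ is a set
$S=\{x\in X_\om:|ox|=r\}$, $r>0$. A {\em space inversion} with the data
$\om$, $o$, $S$ is a fixed point free involution $\phi\in\aut X$ which
interchanges $\om$ and $o$, and preserves $S$ as well as every circle
through $\om$, $o$. The next lemma is from \cite[sect.~4.2]{BS1}.

\begin{lem}\label{lem:IH}
The properties (E) and $({\rm I}_0)$ imply (H).
\end{lem}

\begin{proof}
The group $\aut X$ is transitive, so $X_\om$ contains a line, and the
sphere of radius $r$ about $o$ is nonempty for all large $r$. By
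\eqref{eq:inversion}, a corresponding inversion $\phi_r$ satisfies
$|o\phi_r(x)|=r^2/|ox|$. It preserves the orientation of each circle
through $\om$, $o$, since it has no fixed point there. Thus
$\phi_{r'}\phi_r\in\Ga_{\om,o}$, and the coefficient is $(r'/r)^2$.
\end{proof}

If $h\in\Ga_{\om,o}$ has coefficient $\la$ and $c$ is a line in $X_\om$
with $c(0)=o$, then
\begin{equation}\label{eq:homothety}
h(c(t))=c(\la t),\qquad b_c\circ h=\la b_c.
\end{equation}

\subsection{The model space $\di\K\hyp^\kappa$}

Let $U\ne 0$ be a right Hilbert space over $\K\in\{\R,\C,\bH\}$, with the
Hermitian form $(u,u')$ linear in $u'$, or let $U=\K=\bO$ and
$(u,u')=\bar uu'$. The Heisenberg group $\cN(U)$ is the real vector space
$U\oplus\im\K$ with the product
$$(u+z)\cdot(u'+z')=(u+u')+\big(z+z'+2\im(u,u')\big).$$
For $x=u+z$ we put $A(x)=|u|^2+z\in\K$ and $\|x\|=|A(x)|^{1/2}$. The
Kor\'anyi metric is $|xy|=\|x^{-1}\cdot y\|$. In horospherical
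coordinates, $\wh\cN(U)=\cN(U)\cup\infty$ is the space
$\di\K\hyp^\kappa$, $\kappa=\dim_\K U+1$, with its canonical M\"obius
structure.

\begin{pro}\label{pro:model}
The space $\wh\cN(U)$ is a Ptolemy space with (E), $({\rm I}_0)$ and (V).
The union of its lines through $0$ is $U$.
\end{pro}

\begin{proof}
For $x=u+z$, $y=u'+z'$ we have
$$\|x\cdot y\|^2=|A(x)+A(y)+2(u,u')|\le\|x\|^2+\|y\|^2+2|u||u'|
\le(\|x\|+\|y\|)^2.$$
For $x,y\ne 0$ equality means that $z=z'=0$ and that $u'$ is a positive
multiple of $u$. So the lines with $c(0)=0$ are $c(t)=te$, where $e\in U$,
$|e|=1$. For such a line $b_c(x)=-\re(e,u)$. Therefore
$\rho_0(x,y)=|u-u'|$, and (V) holds because $U$ is complete and
$\dim\im\K<\infty$.

The remaining claims for $\K=\bO$ are proved in \cite[sect.~14.1]{BS1}.
For associative $\K$, a point $x$ is determined by the pair $(u,A)$
subject to $\re A=|u|^2$, and
$|xy|^2=|\overline{A(x)}+A(y)-2(u,u')|$. The map
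$\tau:(u,A)\mapsto(-uA^{-1},A^{-1})$ is a fixed point free involution
interchanging $0$ and $\infty$, and the last formula gives
$|\tau(x)\tau(y)|=|xy|/(\|x\|\|y\|)$. Hence $\tau$ is M\"obius. Together
with left translations it generates a group which is transitive on pairs
of distinct points, so the Ptolemy inequality follows from the triangle
inequality. Since $\tau(te)=-e/t$, the map $\tau$ is a space inversion for
the unit sphere. Conjugating it by the dilations
$u+z\mapsto\la u+\la^2z$ and by the group above, we obtain $({\rm I}_0)$.
\end{proof}

\subsection{Results used in the proof}
\label{subsect:quoted}

We call a M\"obius space {\em two-point homogeneous} if its automorphisms
act transitively on ordered pairs of distinct points.

\begin{thm}[{\cite[Theorem~1.2]{FL}}]\label{thm:fl}
Let $Y$ be an unbounded, complete, connected and locally compact metric
space such that $Y\cup\infty$ is two-point homogeneous. Then $Y$ is
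isometric to some $\cN(U)$, $\dim U<\infty$, with the Kor\'anyi metric
raised to a power $\al\in(0,1]$.
\end{thm}

If $Y$ contains a line, then clearly $\al=1$. We also need the following
facts.
\begin{itemize}
\item A connected locally compact group with an automorphism whose powers
converge pointwise to the unit element is a simply connected nilpotent Lie
group \cite[Corollary~2.4]{Si}.
\item Let two connected nilpotent Lie groups carry left invariant metrics
inducing the manifold topology. Then every isometry between them which
preserves the unit element is a group isomorphism \cite[Theorem~1.2]{KL}.
\item A real normed space satisfying the Ptolemy inequality is an inner
product space \cite{Sch}.
\item If $f$ is a bounded continuous function on a nonempty complete
metric space $W$, then there is $y\in W$ with
$f(y')\ge f(y)-\frac12|yy'|$ for all $y'\in W$ (Ekeland's principle
\cite{Ek}).
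\end{itemize}

\section{Parallel lines and pure homotheties}
\label{sect:parallel}

In sections~\ref{sect:parallel} -- \ref{sect:compact}, $X$ is a Ptolemy
space with (E), (H) and (V). We fix a pair $\om$, $o$ as in (V), write
$\rho=\rho_o$, and denote by $\cE$ the set of lines $e$ in $X_\om$ with
$e(0)=o$. Before Proposition~\ref{pro:homogeneous} we neither know nor use
that $\cE\ne\emptyset$.

\subsection{Parallel lines}

Lines $c$, $c'$ in $X_\om$ are {\em parallel} if $|c(t)c'(t)|=o(|t|)$ as
$|t|\to\infty$. This is an equivalence relation.

\begin{pro}\label{pro:parallel}
Let $c$ be a line in $X_\om$.
\begin{itemize}
\item[(a)] We have $b_c+b_{\bar c}=0$. In particular, $b_c$ is affine along
every line.
\item[(b)] For every $x\in X_\om$ there is a line $c'$ parallel to $c$
with $c'(0)=x$.
\end{itemize}
\end{pro}

We begin with two lemmas, which are essentially contained in
\cite[sect.~4.3]{BS1}.

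\begin{lem}\label{lem:unique}
If $c$, $c'$ are lines with $c(0)=c'(0)$ and $b_c(c'(t))=-t$ for all
$t\ge 0$, then $c=c'$.
\end{lem}

\begin{proof}
Two lines which agree at two parameters $s<t$ are equal. Indeed, by (H)
and \eqref{eq:homothety}, the homotheties centered at the first common
point show that they agree on $[s,\infty)$, and those centered at the
second show that they agree on $(-\infty,t]$. Now, since $b_c$ is
1-Lipschitz, the map equal to $c$ on $(-\infty,0]$ and to $c'$ on
$[0,\infty)$ is a line. It coincides with both $c$ and $c'$.
\end{proof}

\begin{lem}\label{lem:sublinear}
If $|c(t_i)c'(t_i)|=o(t_i)$ for a sequence $t_i\to+\infty$, then
$b_c-b_{c'}$ is constant.
\end{lem}

\begin{proof}
Given $x$, $y\in X_\om$, write $|xc(t_i)|=r_i$, $|yc(t_i)|=r_i+s_i$, and
define $r_i'$, $s_i'$ in the same way for $c'$. The Ptolemy inequality
gives $|r_is_i'-r_i's_i|\le|xy||c(t_i)c'(t_i)|$. Dividing by $t_i$ and
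passing to the limit, we get $b_{c'}(y)-b_{c'}(x)=b_c(y)-b_c(x)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:parallel}]
We first prove (b) for $x=o$. Take an increasing sequence
$\la_i\to\infty$ and $h_i\in\Ga_{\om,o}$ with coefficient $1/\la_i$, and
consider the lines $c_i(t)=h_i(c(\la_it))$. For $e\in\cE$ we have
$$b_e(c_i(t))=\frac{b_e(c(\la_it))-b_e(c(0))}{\la_i}
+\frac{b_e(c(0))}{\la_i}.$$
By convexity the first term is nondecreasing in $i$. The second has
absolute value at most $r/\la_i$, where $r=|oc(0)|$. So for $i\le j$
$$b_e(c_j(t))+b_{\bar e}(c_i(t))\ge
b_e(c_i(t))+b_{\bar e}(c_i(t))-2r/\la_i\ge-2r/\la_i.$$
This estimate is uniform in $e$, and \eqref{eq:rho} gives
$\rho(c_j(t),c_i(t))\le 2r/\la_i$. By (V) and a diagonal argument, a
subsequence of $c_i$ converges pointwise to some $c'\in\cE$. Along this
subsequence
$$|c(\pm\la_i)c'(\pm\la_i)|=\la_i|c_i(\pm1)c'(\pm1)|=o(\la_i).$$
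By Lemma~\ref{lem:sublinear}, $b_{c'}=b_c-b_c(o)$, and then by
Lemma~\ref{lem:unique} the line $c'$ does not depend on the sequence
$\la_i$. Therefore $c'$ is parallel to $c$.

It follows that (b) holds for all $x$ in the orbit $O$ of $o$ under the
stabilizer of $\om$. By (H), this orbit is dense in $X_\om$. If $c'$ is
parallel to $c$ and $c'(0)=x\in O$, then the functions $b_c+b_{\bar c}$
and $b_{c'}+b_{\bar c'}$ differ by a constant. Both have minimum $0$, so
they are equal, and the first one vanishes at $x$. By density it vanishes
identically. Thus $b_c$ is convex and concave along lines, which is (a).

Parallel lines have the same Busemann functions up to constants, and a
Busemann function, being Lipschitz, has the same slope along parallel
lines. Conversely, if $b_c$ has slope $-1$ along $c'$, then $c'$ is
parallel to $c$. To see this, replace both lines by their parallels in
$\cE$ and use Lemma~\ref{lem:unique}.

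Finally, let $x\in X_\om$ be arbitrary. Take $x_i\in O$ converging to $x$,
and lines $c_i$ parallel to $c$ with $c_i(0)=x_i$. By (a),
$\rho(y,y')=\sup_{e\in\cE}|b_e(y)-b_e(y')|$. Hence
$\rho(c_i(t),c_j(t))=\rho(x_i,x_j)\to 0$, and a subsequence of $c_i$
converges to a line $c'$ with $c'(0)=x$. The slope of $b_c$ along $c'$ is
$-1$, so $c'$ is parallel to $c$.
\end{proof}

\subsection{Pure homotheties and two-point homogeneity}

We define
$$\pi:X_\om\to\ell^\infty(\cE),\qquad\pi(x)=(-b_e(x))_{e\in\cE}.$$
Then $\rho(x,y)=\|\pi(x)-\pi(y)\|_\infty$, and (V) says that {\em a bounded
subset of $X_\om$ is relatively compact whenever its image under $\pi$
is}.

A homothety $g$ of $X_\om$ with coefficient $\la$ is {\em pure} if
$b\circ g-\la b$ is constant for the Busemann function $b$ of every line.
By Proposition~\ref{pro:parallel} it suffices to check this for the lines
through any one point. Thus the condition reads
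$$\pi(gx)=\la\pi(x)+\pi(go),$$
and by \eqref{eq:homothety} every element of every group $\Ga_{\om,x}$ is
pure. Pure homotheties form a group. Those with coefficient $1$ are called
{\em shifts}, and they form a normal subgroup $N$ of the stabilizer of
$\om$.

\begin{lem}\label{lem:limit}
Let $g_i$ be pure homotheties with coefficients $\la_i\to\la>0$ and with
$g_io\to x\in X_\om$. Then along every nonprincipal ultrafilter the
sequence $g_i$ converges pointwise to a pure homothety with coefficient
$\la$.
\end{lem}

\begin{proof}
For each $y\in X_\om$ the sequences $g_iy$ and $g_i^{-1}y$ are bounded,
and their images under $\pi$ converge. So they have limits $gy$ and $g'y$
along the ultrafilter. The map $g$ multiplies distances by $\la$ and
satisfies $\pi(gy)=\la\pi(y)+\pi(x)$. It is surjective, because the
distance between $g_ig'y$ and $y$ is $\la_i$ times that between $g'y$ and
$g_i^{-1}y$, whence $gg'y=y$.
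\end{proof}

\begin{pro}\label{pro:homogeneous}
The group $N$ is transitive on $X_\om$, and $X$ is two-point homogeneous.
\end{pro}

\begin{proof}
Given $x\in X_\om$, take $h_i\in\Ga_{\om,o}$ and $h_i'\in\Ga_{\om,x}$ with
coefficients $i$ and $1/i$. The shifts $h_i'h_i$ move $o$ to points
converging to $x$, and Lemma~\ref{lem:limit} gives a shift moving $o$ to
$x$. It remains to note that $\aut X$ does not fix $\om$: for
$x\ne o$, an element of $\Ga_{o,x}$ with coefficient $2$ has no fixed
points other than $o$ and $x$.
\end{proof}

Consequently, any two points of $X$ lie on a circle, (V) holds for every
pair of points, and everything proved above applies to each of the spaces
$X_x$, $x\in X$. In particular, they are complete.

\section{The group of shifts}
\label{sect:shifts}

\subsection{Simple transitivity}

In \cite[sect.~7.1]{BS1} simple transitivity is obtained by projecting a
compact subset of $X_\om$ to the base of the canonical fibration. The next
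lemma replaces that argument. It is used again at the end of the proof of
Theorem~\ref{thm:main}.

\begin{lem}\label{lem:convex}
Let $W\sub X$ be a closed set with at least two points, which contains
every circle passing through two of its points. Then $W=X$.
\end{lem}

\begin{proof}
Assume that $x\notin W$. Then $W$ is bounded and complete in $X_x$, whose
metric we denote by $|\cdot|$. Let $b$ be the Busemann function of a line
in $X_x$. By Ekeland's principle there is $y\in W$ with
\begin{equation}\label{eq:ekeland}
b(y')\ge b(y)-\tfrac12|yy'|\quad\text{for all }y'\in W.
\end{equation}
By Proposition~\ref{pro:parallel} there is a line $c$ in $X_x$ with
$c(0)=y$ and $b(c(t))=b(y)-t$. For the inverted metric $|\cdot|'$ on
$X_y$, see \eqref{eq:inversion}, the map $s\mapsto c(1/s)$ is a line
passing through $x$ at $s=0$. Let $c'$ be a line in $X_y$ parallel to it
and passing through a point of $W\sm y$. By the assumption,
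$c'(\R)\sub W$. As $s\to+\infty$ we have $|c'(s)c(1/s)|'=o(s)$ and
$|c'(s)x|'=s+o(s)$, so that
$$|c'(s)c(1/s)|=\frac{|c'(s)c(1/s)|'}{s\,|c'(s)x|'}=o(1/s).$$
Thus $b(c'(s))=b(y)-1/s+o(1/s)$ and $|yc'(s)|=1/s+o(1/s)$. This
contradicts \eqref{eq:ekeland}.
\end{proof}

\begin{pro}\label{pro:free}
A shift which fixes a point of $X_\om$ is the identity.
\end{pro}

\begin{proof}
Let $g$ be such a shift and $W\sub X$ its fixed point set. Suppose that
$y$, $y'\in W$ are distinct and that $g$ is a shift of $X_y$. For a line
$c$ in $X_y$ with $c(0)=y'$ we have $b_c\circ g=b_c$, so $g\circ c=c$ by
Lemma~\ref{lem:unique}. Hence $g$ fixes pointwise every circle through
$y$, $y'$. There is at least one such circle, so $g$ is an isometry of
$X_{y'}$. It preserves the Busemann functions of all lines in $X_{y'}$
through $y$, and therefore it is a shift of $X_{y'}$.

Starting with $y=\om$, we see that $g$ is a shift of $X_y$ for every
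$y\in W$, and thus $W$ contains every circle through two of its points. By
Lemma~\ref{lem:convex}, $W=X$.
\end{proof}

Together with Lemma~\ref{lem:limit} this gives

\begin{cor}\label{cor:determined}
A pure homothety $g$ is determined by its coefficient and the point $go$,
and it depends on them continuously for the pointwise convergence. In
particular, each group $\Ga_{x,y}$ has exactly one element with a given
coefficient.\qed
\end{cor}

\subsection{Linear structure}

We identify $N$ with $X_\om$ by $g\mapsto go$ and write $\|x\|=|ox|$. The
metric is left invariant. By Corollary~\ref{cor:determined}, right
translations are continuous, so $N$ is a topological group. Let
$\de_\la\in\Ga_{\om,o}$ be the homothety with coefficient $\la$. Since
$\de_\la(go)=(\de_\la g\de_\la^{-1})o$, the $\de_\la$ form a continuous
one-parameter group of automorphisms of $N$. The map $\pi$ is a continuous
homomorphism with $\pi\circ\de_\la=\la\pi$. Hence $\pi(N)$ is a linear
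subspace of $\ell^\infty(\cE)$.

Let $B\sub\pi(N)$ be a finite dimensional subspace. The closed subgroup
$\pi^{-1}(B)$ has compact closed balls by (V). It is invariant under all
$\de_\la$, hence connected, and by \cite{Si} it is a simply connected
nilpotent Lie group. We identify it with its Lie algebra by the
exponential map. These identifications agree for different $B$. In this
way $N$ becomes a real Lie algebra with the origin $o$, in which $kx$ is
the $k$-th power of $x$ for integer $k$. The maps $\pi$ and $\de_\la$ are
linear, and $F=\ker\pi$ is a finite dimensional subspace containing
$[N,N]$. We put
$$V=\{v\in N:\de_\la v=\la v\ \text{for all}\ \la>0\}.$$

\begin{pro}\label{pro:linear}
The lines $e\in\cE$ are the maps $t\mapsto tv$ with $v\in V$, $\|v\|=1$.
The function $\|\cdot\|$ is a complete norm on the vector space $V$, and
$N=V\oplus F$.
\end{pro}

\begin{proof}
If $v\in V$, then $\|tv\|=|t|\|v\|$. So for $\|v\|=1$ the one-parameter
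subgroup $t\mapsto tv$ is a line. Conversely, let $e\in\cE$. The line
$t\mapsto e(s)\cdot e(t)$ starts at $e(s)$, and $b_e$ has slope $-1$ along
it. By Lemma~\ref{lem:unique}, $e(s)\cdot e(t)=e(s+t)$. Thus $e$ is a
one-parameter subgroup of $\pi^{-1}(\R\pi(e(1)))$, that is, $e(t)=tv$, and
$v\in V$ by \eqref{eq:homothety}.

It follows that $\|v\|=\|\pi(v)\|_\infty$ for $v\in V$. So $\|\cdot\|$ is
a norm on $V$, and $V\cap F=0$. The set $V$ is closed in $N$, since it is
defined by the equations $\de_kv=v^k$, $k=1,2,\dots$. By (V), a sequence
in $V$ which is Cauchy for the norm has a subsequence converging in $N$.
The limit lies in $V$, and it is also the limit for the norm because $\pi$
is continuous.

Finally, let $x\in N$. The linear maps $T_t=e^t\de_{e^{-t}}$ form a
one-parameter group on the finite dimensional space $\pi^{-1}(\R\pi(x))$,
and $\pi\circ T_t=\pi$. For an integer $k\ge 1$ we have
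$\|T_{\ln k}x\|=\|(\de_{1/k}x)^k\|\le\|x\|$. Hence the orbit $T_tx$,
$t\ge 0$, is relatively compact. Any limit point $v$ of the averages
$\frac1s\int_0^sT_tx\,dt$, $s\to\infty$, is fixed by all $T_t$. Thus
$v\in V$ and $x-v\in F$.
\end{proof}

\section{Compact subspaces and isomorphism with the model space}
\label{sect:compact}

\subsection{Fixed point sets of rotation groups}

Let $E\ne 0$ be a finite dimensional subspace of $V$. We denote by $M_E$
the group of all $m\in\aut X$ which fix $E\cup\om$ pointwise, and by $X_E$
the set of points fixed by the whole group $M_E$. Clearly
$X_E\sub X_{E'}$ for $E\sub E'$.

Every $m\in M_E$ is an isometry of $X_\om$ which fixes $o$ and normalizes
the group of shifts, hence an automorphism of $N$. Since it permutes
$\cE$, it permutes the Lie groups $\pi^{-1}(B)$. Therefore $m$ is linear
and preserves $V$ and $F$. It follows that
$$X_E\sm\om=V_E\oplus F_E$$
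is a subgroup of $N$, where $V_E\sub V$ and $F_E\sub F$ are linear
subspaces, and $E\sub V_E$.

\begin{pro}\label{pro:fixed}
The space $V_E$ has finite dimension. The automorphisms of $X$ which
preserve all the sets $X_{E'}$, $E'\supset E$, act transitively on ordered
pairs of distinct points of $X_E$.
\end{pro}

The elements of $M_E$ needed for the proof are provided by the next lemma.
For a unit vector $v\in V$ we write $b_v$ for the Busemann function of the
line $t\mapsto tv$. It is a linear function on $N$.

\begin{lem}\label{lem:halfturn}
Let $\Pi\sub V$ be a 2-dimensional subspace with $[\Pi,\Pi]=0$. There is
$m\in\aut X$ with $m(\om)=\om$ and $m|\Pi=-\id$, which fixes every unit
vector $v\in V$ such that $[v,\Pi]=0$ and $b_v|\Pi=0$.
\end{lem}

\begin{proof}
Let $P\sub V$ be a finite dimensional subspace with $[P,P]=0$. The group
law on $P$ is the addition, so the metric of $P$ is given by the norm
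$\|\cdot\|$. By \cite{Sch} it is Euclidean, and $\wh P=P\cup\om$ is a
round sphere. For distinct $x$, $y\in\wh P$ this sphere is the union of
its circles through $x$, $y$. Hence every element of $\Ga_{x,y}$ preserves
$\wh P$, and it acts on the Euclidean space $\wh P\sm x$ as the ordinary
dilation centered at $y$. In particular, it preserves the orientation of
$\wh P$.

Let $G\sub\aut X$ be generated by the groups $\Ga_{x,y}$ with $x$,
$y\in\wh\Pi$. Its restriction to $\wh\Pi=\wh\C$ is a nontrivial normal
subgroup of the simple group ${\rm PSL}_2(\C)$. So some $m\in G$ fixes
$\om$ and acts on $\Pi$ as $-\id$. For $v$ as in the statement,
$P=\Pi\oplus\R v$ is Euclidean, and $b_v|\Pi=0$ means that $v\perp\Pi$.
The map $m|P$ is an orientation preserving similarity equal to $-\id$ on
$\Pi$. Thus $m(v)=v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:fixed}]
Let $v_1,\dots,v_n$ be a basis of $E$ consisting of unit vectors. All
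brackets lie in the finite dimensional space $F$. Hence the equations
$[v_i,w]=0$, $b_{v_i}(w)=0$, $i=1,\dots,n$, define a subspace of finite
codimension in $V_E$. If $\dim V_E=\infty$, we can choose in this subspace
a vector $w_1\ne 0$, and then a vector $w_2\notin\R w_1$ with
$[w_1,w_2]=0$. Lemma~\ref{lem:halfturn}, applied to the span of $w_1$,
$w_2$, gives $m\in\aut X$ which fixes $\om$, $o$ and all $v_i$. Being
linear, $m$ lies in $M_E$. But $m(w_1)=-w_1$, contrary to $w_1\in V_E$.

Let $E'\supset E$. Left translations by elements of $X_E\sm\om$ preserve
$X_{E'}$, and they are transitive on $X_E\sm\om$. For distinct $x$,
$y\in X_E$, conjugation by an element of $M_{E'}$ preserves the group
$\Ga_{x,y}$ and the coefficients. By Corollary~\ref{cor:determined},
$\Ga_{x,y}$ commutes with $M_{E'}$, so it preserves $X_{E'}$ as well. For
$x$, $y\ne\om$ this group moves $\om$, and the second assertion follows.
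\end{proof}

\subsection{Isomorphism with the model space}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{pro:model} shows that (c) implies (b), and
Lemma~\ref{lem:IH} shows that (b) implies (a). Assume (a). If
$\dim V<\infty$, then $X_\om=V\oplus F$ is connected and locally compact,
and (c) follows from Proposition~\ref{pro:homogeneous} and
Theorem~\ref{thm:fl}.

Let $\dim V=\infty$. We choose $E_0$ with $\dim E_0>8$ such that
$F_0=F_{E_0}$ has the largest possible dimension, and we consider only
subspaces $E\supset E_0$. For them $F_E=F_0$. By
Proposition~\ref{pro:fixed} and Theorem~\ref{thm:fl} there is an isometry
$$\iota_E:V_E\oplus F_0\to\cN(U_E)=U_E\oplus\im\K,\qquad\iota_E(o)=0.$$
By \cite{KL} it is an isomorphism of Lie groups, and hence of Lie
algebras, where $[u,u']=4\im(u,u')$ in $\cN(U_E)$. It maps $V_E$ onto
$U_E$, because both are the unions of the lines through the origin. In
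particular, $\K\ne\bO$, as $\dim V_E>8$. Further,
$\iota_E(F_0)\supset[U_E,U_E]=\im\K$, and comparing dimensions we get
$\iota_E(F_0)=\im\K$. So $\K$ does not depend on $E$.

It follows that the norm of $V$ comes from an inner product, so $V$ is a
real Hilbert space, that $|z|=\|z\|^2$ is a Euclidean norm on $F_0$, and
that on $V\oplus F_0$
$$(v+z)\cdot(v'+z')=v+v'+z+z'+\tfrac12[v,v'],\qquad
\|v+z\|^4=\|v\|^4+|z|^2.$$
We denote both inner products by $\langle\,,\rangle$. For $z\in F_0$ we
define an operator $J_z^E$ on $V_E$ by
$\langle J_z^Ev,w\rangle=\frac14\langle z,[v,w]\rangle$, $w\in V_E$. Under
$\iota_E$ it becomes the right multiplication by $\iota_E(z)$, so
$\|J_z^Ev\|=|z|\|v\|$. If $E\sub E'$ and $v\in V_E$, then $J_z^Ev$ is the
orthogonal projection of $J_z^{E'}v$ to $V_E$. These two vectors have the
same norm, hence they are equal. We obtain operators $J_z$ on $V$ which
preserve every $V_E$.

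On each $V_E$ the operators $t+J_z$, $t\in\R$, $z\in F_0$, form the
algebra of right multiplications by $\K$, and the restriction from $V_E$
to $V_{E_0}$ is an isomorphism of these algebras. In other words,
$\iota_E\circ\iota_{E_0}^{-1}|\im\K$ extends to an automorphism of $\K$.
We identify $F_0$ with $\im\K$ by $\iota_{E_0}$. Then the formulas
$$v(t+z)=tv+J_zv,\qquad(v,w)=\langle v,w\rangle+\tfrac14[v,w]$$
make every $V_E$, and therefore $V$, a right Hilbert space over $\K$, and
$V\oplus F_0=\cN(V)$ as a metric group.

It remains to show that
$$W=(V\oplus F_0)\cup\om=\bigcup_EX_E$$
is the whole of $X$. This set is closed, because $\cN(V)$ is complete. Any
two points of $W$ lie in some $X_E$, and by Proposition~\ref{pro:fixed}
they can be moved to $\om$, $o$ by an automorphism of $X$ preserving $W$.
By Proposition~\ref{pro:linear}, every circle through $\om$, $o$ lies in
$V\cup\om\sub W$. Thus $W$ contains every circle through two of its
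points, and $W=X$ by Lemma~\ref{lem:convex}. This proves (c).

Finally, if $\phi$, $\phi'$ are space inversions with the same data $x$,
$y$, $S$, then $\phi'\phi\in\Ga_{x,y}$ has coefficient $1$, see the proof
of Lemma~\ref{lem:IH}. By Corollary~\ref{cor:determined}, $\phi=\phi'$.
Hence $X$ has the property (I).
\end{proof}

\section{Free extensions of subsets of a Hilbert sphere}
\label{sect:free}

In this section we prove Theorem~\ref{thm:example}. As in the classical
free constructions of incidence geometry \cite{Ha}, we add the required
objects one at a time and in general position. The main difficulty is to
show that taking closures creates no new circles.

Let $H$ be a real Hilbert space with the inner product $x\cdot y$ and the
norm $|x|$. We enlarge $H$ whenever necessary. Its unit sphere $\Sigma$,
with the metric $|x-y|$, is a Ptolemy space whose circles are the round
ones, as the stereographic projection shows. On $\R\oplus H$ we consider
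the Lorentz form $\langle(s,x),(t,y)\rangle=st-x\cdot y$, and we identify
$x\in\Sigma$ with the null line spanned by $\wt x=(1,x)$. For a set
$Y\sub\Sigma$ with at least two points, let $L(Y)$ be the closed linear
span of the vectors $\wt y$, $y\in Y$. The form is negative definite on
$L(Y)^\perp$. A circle $\si$ consists of the null lines of $L(\si)$, and
this space is spanned by any three of them.

By an {\em involution of} $Y$ we mean a linear involution of $L(Y)$ which
preserves the Lorentz form and the set $Y$. It acts on $Y$ as a M\"obius
map, because $\langle\wt x,\wt y\rangle=\frac12|x-y|^2$.

\subsection{Circles in a free extension}

Let $X\sub X'$ be closed subsets of $\Sigma$ with at least two points. We
say that $X'$ is a {\em free extension} of $X$, and write $X\prec X'$, if
there is an increasing chain of closed sets $X_j$, indexed by the ordinals
$j\le\mu$, with $X_0=X$, $X_\mu=X'$ and the following properties.
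\begin{itemize}
\item[(1)] For a limit ordinal $j$, the set $X_j$ is the closure of
$\bigcup_{i<j}X_i$.
\item[(2)] $X_{j+1}=X_j\cup Y_j$, where $Y_j$ is closed and contains two
points $a_j$, $b_j\in X_j$ which do not lie on a common circle of $Y_j$.
\item[(3)] The orthogonal complement $H_j$ of $L(a_j,b_j)$ in $L(Y_j)$ is
orthogonal to $L(X_j)$.
\end{itemize}
Chains can be concatenated, also transfinitely. In particular, the
relation $\prec$ is transitive.

\begin{pro}\label{pro:circles}
Let $X\prec X'$, with a chain as above.
\begin{itemize}
\item[(a)] If $x\in X'$ and $\wt x\in L(X)$, then $x\in X$.
\item[(b)] If $\mu$ is a limit ordinal, then every circle of $X'$ lies in
some $X_k$, $k<\mu$.
\item[(c)] A circle of $X'$ which has two points in $X$ lies in $X$.
\end{itemize}
\end{pro}

These statements are invariant under Lorentz transformations, so we can
assume that $X$ contains two antipodal points. Then
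$L(X_k)=\R\oplus H(X_k)$, where $H(X_k)$ is the closed span of $X_k$ in
$H$. The spaces $H_j$ lie in $H$, and we have an orthogonal decomposition
$$H(X')=H(X_k)\oplus\bigoplus_{k\le j<\mu}H_j.$$
By (3), every point of $Y_j$ is $q+u$, where $u\in H_j$ and $q$ lies on
the affine line through $a_j$, $b_j$. Since $|q|\le 1$, in fact
\begin{equation}\label{eq:segment}
Y_j\sub[a_j,b_j]+H_j.
\end{equation}

\begin{lem}\label{lem:maximum}
Let $f$ be a continuous convex function on $H$ with $f\le 0$ on $X_k$.
Assume that for every $j\ge k$, either $f\le 0$ on $Y_j$, or $f$ is
invariant under translations by $H_j$. Then $f\le 0$ on $X'$.
\end{lem}

\begin{proof}
In the second case $f\le\max\{f(a_j),f(b_j)\}$ on $Y_j$ by
\eqref{eq:segment}. Thus $f\le 0$ on every $X_j$ by transfinite induction,
where continuity is used at limit ordinals.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:circles}]
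(a) Let $s=\sup_{y\in X}x\cdot y$. Since $x\in H(X)$,
Lemma~\ref{lem:maximum} applies to $f(y)=x\cdot y-s$ with $k=0$. Thus
$s\ge x\cdot x=1$, and $x$ lies in the closed set $X$.

(b) Let $\si\sub X'$ be a circle. We fix five points
$x_1,\dots,x_5\in\si$ and $\de>0$ such that their mutual distances are at
least $4\de$. There is $C>0$ such that every $x\in\si$ is an affine
combination of any three of these points, with coefficients whose absolute
values have sum at most $C$.

For a set $J$ of indices let $Q_J$ be the orthogonal projection to
$\bigoplus_{j\in J}H_j$. Take $k<\mu$, and put $Q=Q_{\{j\ge k\}}$ and
$\ep=\max_{x\in\si}|Qx|$. Since $\si$ spans a finite dimensional subspace
of $H(X')$, we have $\ep\to 0$ as $k\to\mu$. We show that if $\ep\le\de$,
then
\begin{equation}\label{eq:quadratic}
\ep\le 20C\de^{-2}\ep^2.
\end{equation}
It follows that $\ep=0$ for large $k$, and then $\si\sub X_k$ by (a).

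Put $y_i=x_i-Qx_i\in H(X_k)$ and $\ell_i(x)=1-x\cdot y_i$. The affine
function $\ell_i$ is invariant under translations by $H_j$, $j\ge k$, and
$$\ell_i(x_i)=|Qx_i|^2\le\ep^2,\qquad
\ell_i(x)\ge\tfrac12|x-y_i|^2\quad\text{for }x\in\Sigma.$$
Let $J_i$ be the set of all $j\ge k$ with $|a_j-y_i|\ge\de$ and
$|b_j-y_i|\ge\de$. We consider the convex function
$$f_i(x)=|Q_{J_i}x|-2\de^{-2}\ell_i(x).$$
It is nonpositive on $X_k$. For $j\in J_i$ we have $\ell_i\ge\de^2/2$ on
$Y_j$ by \eqref{eq:segment}, so $f_i\le 0$ on $Y_j$. For the other
$j\ge k$ the function $f_i$ is invariant under $H_j$. By
Lemma~\ref{lem:maximum}, $f_i(x_i)\le 0$, that is,
$$|Q_{J_i}x_i|\le 2\de^{-2}\ep^2.$$
For a triple $T\sub\{1,\dots,5\}$ put $J_T=\bigcap_{i\in T}J_i$. Writing
$x\in\si$ as an affine combination of the points $x_i$, $i\in T$, we get
$|Q_{J_T}x|\le 2C\de^{-2}\ep^2$. The points $y_i$ are at least $2\de$
apart, so each of $a_j$, $b_j$ is at distance less than $\de$ from at most
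one of them. Hence every $j\ge k$ lies in at least three of the sets
$J_i$, and thus in one of the ten sets $J_T$. Therefore
$|Qx|\le\sum_T|Q_{J_T}x|$, which gives \eqref{eq:quadratic}.

(c) Let $\si$ be such a circle, and consider the least index for which the
member of the chain contains $\si$. By (b) it is not a limit ordinal.
Assume that it is $j+1$. By (a), $\si$ has at most two points in $X_j$, so
$L(\si)\sub L(Y_j)$. Since $L(X_j)\cap L(Y_j)=L(a_j,b_j)$ by (3), we have
$\si\cap X_j\sub\{a_j,b_j\}$. Thus $\si\sub Y_j$, and the two points of
$\si$ in $X$ are $a_j$ and $b_j$. This contradicts (2).
\end{proof}

\subsection{Extension of involutions}

We call a closed set $X\sub\Sigma$ {\em admissible} if $\si\prec X$ for
every circle $\si\sub X$.

\begin{lem}\label{lem:double}
Let $X$ be admissible, $Z\prec X$, and let $\phi$ be an involution of $Z$.
Then $\phi$ extends to an involution of an admissible set $X^+$ such that
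$X\prec X^+$ and no point of $X^+\sm Z$ is fixed.
\end{lem}

\begin{proof}
Write $L(X)=L(Z)\oplus U$ with $U\perp L(Z)$, and take an isometric copy
$U'$ of $U$ orthogonal to $L(X)$. We extend $\phi$ to
$L(Z)\oplus U\oplus U'$ so that it interchanges $U$ and $U'$, and put
$X^+=X\cup\phi(X)$. By Proposition~\ref{pro:circles}(a), a point of
$X^+\sm Z$ has a nonzero component in exactly one of $U$, $U'$, so it is
not fixed.

If the sets $X_j$, $Y_j$ form a chain from $Z$ to $X$, then the sets
$X\cup\phi(X_j)$, $\phi(Y_j)$ form a chain from $X$ to $X^+$. Indeed,
$\phi(H_j)\sub U'$ is orthogonal to $L(X)$ and to $\phi(L(X_j))$. Thus
$X\prec X^+$, and applying $\phi$ we get $\phi(X)\prec X^+$. A circle
$\si\sub X^+$ has two points in one of the admissible sets $X$, $\phi(X)$,
and it lies in that set by Proposition~\ref{pro:circles}(c). Hence
$\si\prec X^+$.
\end{proof}

Let $X$ be admissible and let $a$, $b\in X$ be distinct. We denote by
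$Z_{ab}$ a circle of $X$ through $a$, $b$ if there is one, and we put
$Z_{ab}=\{a,b\}$ otherwise. Then $Z_{ab}\prec X$. In the first case this
holds by admissibility, and in the second case we take the chain of length
one with $Y_0=X$. For $t>0$ let $\phi_{abt}$ be the involution of $Z_{ab}$
which interchanges $t\wt a$ and $\wt b$, and equals $-\id$ on their
orthogonal complement. Its eigenspaces contain no null lines, so it has no
fixed point in $Z_{ab}$.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
(a) We start with the set $X^0=\si\cup n$, where $\si$ is the equator of
a 2-sphere $S^2\sub\Sigma$ and $n$ is its north pole. The only circle of
$X^0$ is $\si$, and $\si\prec X^0$ with $Y_0=\{a,-a,n\}$, $a\in\si$. So
$X^0$ is admissible.

We construct a well ordered increasing family of admissible sets, each of
which is a free extension of the preceding ones. Along with it we keep a
growing list of involutions $\phi$, each defined on a set $Z_\phi$ of
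which the current set is a free extension. The construction consists of
$\om_1$ rounds, where $\om_1$ is the first uncountable ordinal. A round
begins by adding to the list all the involutions $\phi_{abt}$ associated
with the current set. Then we well order the list and go through it. For
each entry $\phi$ we apply Lemma~\ref{lem:double} with $Z=Z_\phi$, and we
take $X^+$ both as the new current set and as the new $Z_\phi$.

At every limit step, within a round or between rounds, the new current set
is the closure of the union of the preceding ones. It is a free extension
of each of them, and it is admissible by Proposition~\ref{pro:circles}(b).
Likewise $Z_\phi$ is replaced by the closure of the union of its previous
values. This is either its initial value or a member of our family. The
involution $\phi$ extends to it by continuity, since $\phi$ is an isometry
of a definite form on the orthogonal complement of its initial, finite
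dimensional, domain.

Let $X$ be the union of the sets obtained in all rounds. Every sequence in
$X$ lies in one of these sets. So $X$ is closed, and it is a free
extension of each of them. In particular, $X^0\prec X$. Thus $X$ has (E),
and by Proposition~\ref{pro:circles}(c) no circle of $X$ joins $n$ to a
point of $\si$.

Let $a$, $b\in X$ be distinct. The involutions $\phi_{abt}$, $t>0$, enter
the list in some round and are extended in every later one. So they are
M\"obius involutions of the whole of $X$. They interchange $a$ and $b$,
and $\phi_{abt}$ preserves the set $\{x:t|x-a|^2=|x-b|^2\}$. These sets
are all the metric spheres between $a$ and $b$. Since $Z_{ab}\prec X$,
Proposition~\ref{pro:circles}(c) shows that a circle of $X$ through $a$,
$b$ can only be $Z_{ab}$ itself. On that circle $\phi_{abt}$ acts without
fixed points, hence preserving the orientation. Therefore
$\phi_{abt}\phi_{ab1}\in\Ga_{a,b}$. This map multiplies $\wt a$ by $t$ and
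$\wt b$ by $1/t$, so it is a homothety of $X_a$ with coefficient $t$. Thus
$X$ has (H).

(b) We repeat the construction without taking closures of subsets of
$\Sigma$. That is, in the definitions of free extensions and admissible
sets we no longer require the sets to be closed, and at limit steps we
take plain unions. Proposition~\ref{pro:circles} remains true. Part (a)
holds because a point of $Y_j\sm\{a_j,b_j\}$ has a nonzero component in
$H_j$. Part (b) follows from (a), since any three points of a circle lie
in some $X_k$. The proofs of part (c) and of Lemma~\ref{lem:double} do not
change. Now no step creates fixed points, so every $\phi_{abt}$ is a space
inversion of the resulting space $X$. Hence $X$ has (E) and $({\rm I}_0)$,
and again no circle joins $n$ to a point of $\si$.
\end{proof}

\begin{thebibliography}{DSU}

\bibitem[BS1]{BS1} S.~Buyalo, V.~Schroeder, M\"obius structures and
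Ptolemy spaces: boundary at infinity of complex hyperbolic spaces,
arXiv:1012.1699, 2010.

\bibitem[BS2]{BS2} S.~Buyalo, V.~Schroeder, M\"obius characterization of
the boundary at infinity of rank one symmetric spaces, Geom. Dedicata 172
(2014), 1--45.

\bibitem[DSU]{DSU} T.~Das, D.~Simmons, M.~Urba\'nski, Geometry and
dynamics in Gromov hyperbolic metric spaces, Math. Surveys and Monographs
218, Amer. Math. Soc., 2017.

\bibitem[Ek]{Ek} I.~Ekeland, On the variational principle, J. Math. Anal.
Appl. 47 (1974), 324--353.

\bibitem[FS]{FS} T.~Foertsch, V.~Schroeder, Metric M\"obius geometry and a
characterization of spheres, Manuscripta Math. 140 (2013), 613--620.

\bibitem[FL]{FL} D.~Freeman, E.~Le Donne, Toward a quasi-M\"obius
characterization of invertible homogeneous metric spaces, Rev. Mat.
Iberoam. 37 (2021), no.~2; arXiv:1812.03313.

\bibitem[Ha]{Ha} M.~Hall, Projective planes, Trans. Amer. Math. Soc. 54
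(1943), 229--277.

\bibitem[KL]{KL} V.~Kivioja, E.~Le Donne, Isometries of nilpotent metric
groups, J. \'Ec. polytech. Math. 4 (2017), 473--482; arXiv:1601.08172.

\bibitem[RS]{RS} G.~E.~Ruiz Stolowicz, Kernel method for M\"obius
transformations and hyperbolic representations of groups,
arXiv:2607.14873, 2026.

\bibitem[Sch]{Sch} I.~J.~Schoenberg, A remark on M.~M.~Day's
characterization of inner-product spaces and a conjecture of
L.~M.~Blumenthal, Proc. Amer. Math. Soc. 3 (1952), 961--964.

\bibitem[Si]{Si} E.~Siebert, Contractive automorphisms on locally compact
groups, Math. Z. 191 (1986), 73--90.

\bibitem[Sm]{Sm} A.~Smirnov, Ptolemy spaces with strong inversions,
arXiv:1211.5125, 2012.

\end{thebibliography}

\end{document}
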